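\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\def\bla#1{$(${\it #1\/{}}$)$}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\M{\mathcal{V}}
\def\Z{\mathcal{Z}}
\def\U{\mathcal{U}}
\def\V{\mathbb{V}}
\def\C{\mathbb{C}}
\def\D{\nabla}
\def\e{\epsilon}
\def\k{\kappa}
\def\h{\mathfrak{h}}
\def\id{\mathrm{id}}
\def\im{\mathrm{im}}
\def\hor{\mathfrak{hor}}
\begin{document}
\title[quantum holonomy]{RIGIDITY AND HOLONOMY OF\\ QUANTUM FRAME STRUCTURES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An analog of Berger's holonomy theorem is proved for frame structures on
quantum principal bundles. No symmetry of the base is assumed, and the
coordinate vector fields are only required to have no inner part. It is shown
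that the Levi-Civita curvature is parallel whenever the structure group acts
irreducibly on the frames and is not of Kac type. For $q$-deformations of
compact Lie groups, the irreducible frame modules with an exterior algebra of
classical size are shown to be exactly the isotropy representations of
Hermitian symmetric spaces. In this case the curvature is determined by one
central constant, and the coordinate vector fields generate an action of a
quantized simple Lie algebra or of its flat contraction. All entries of the
list are realized.
\end{abstract}
\maketitle

\section{Introduction}

The local geometry of a Riemannian manifold is governed by its holonomy
group, the smallest structure group to which the Levi-Civita connection can
be reduced. According to Berger \cite{be}, a simply connected manifold with
irreducible holonomy is either locally symmetric, or has one of the holonomy
groups
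$$\mathrm{SO}(n),\ \mathrm{U}(n),\ \mathrm{SU}(n),\ \mathrm{Sp}(n),\
\mathrm{Sp}(n)\mathrm{Sp}(1),\ \mathrm{G}_2,\ \mathrm{Spin}(7).$$
In the first case the curvature is parallel. Only in the second case can it
vary from point to point, as it must if it is to describe a physical field.

{\DJ}ur{\dj}evi\'c \cite{d} defined frame structures on quantum principal
bundles, in order to develop Riemannian geometry with a quantum group as the
structure group. A frame structure is the covariant derivative of a
torsion-free connection, acting as an antiderivation on horizontal forms. The
definition raises two basic questions. Which quantum groups, in which
representations, occur as structure groups? And how much freedom is left for
the curvature?

Work on these matters has mostly started from a given quantum space.
Heckenberger and Kolb \cite{hk1,hk2} found the covariant differential calculi
on irreducible quantum flag manifolds; see also \cite{t}. Their Levi-Civita
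connections were constructed in \cite{bgko}, and the Einstein condition was
studied in \cite{ma}. All of this uses a transitive quantum symmetry, supplied
in advance. General frameworks for frames and their reductions are developed
in \cite{m2,bm,g}. Closest in spirit to our results are the theorems of Hawkins
\cite{h}, who showed that noncommutative deformations of Riemannian manifolds
are severely restricted already at the first order in the deformation
parameter.

In this paper we answer both questions for irreducible frames, with an
arbitrary *-algebra as the base and without any semiclassical approximation.
We make one assumption on the frame structure: no combination of its
coordinate vector fields is an inner derivation. This excludes
finite-difference calculi, and it holds on every classical frame bundle. It
turns out that, outside the Kac case, only the first half of Berger's
alternative survives. For deformed Lie groups and exterior algebras of
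classical size, the quantum symmetry assumed in the works above is a
consequence of the Levi-Civita axioms.

The material is arranged as follows. Section~2 recalls the formalism and
introduces outer frame structures. Section~3 treats arbitrary compact matrix
quantum groups. The components of the curvature belong to the commutant of the
base algebra, and we show that this commutant carries only representations of
Kac type. It follows that {\it the curvature is parallel for every irreducible
structure group which is not of Kac type} (Theorem~\ref{thm:rigid}).

In Section~4 the structure group is a $q$-deformation of a non-abelian compact
Lie group. We prove that irreducible frames always carry a complex structure,
and that {\it their exterior algebra has classical size precisely for the
isotropy representations of Hermitian symmetric spaces}
(Theorem~\ref{thm:list}). The last step is a version of Cartan's construction
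of symmetric Lie algebras. The same representations appear in Zwicknagl's
classification \cite{z} of flat braided symmetric algebras \cite{bz}.

Section~5 determines the outer frame structures for this list. {\it The
curvature is the commutator with a constant multiple of the K\"ahler form, and
two coordinate vector fields extend the action of the structure group to an
action of a quantized simple Lie algebra or of its contraction}
(Theorem~\ref{thm:sym}). The algebraic mechanism of adding a node to a Dynkin
diagram is Majid's double-bosonization \cite{m1}, and the curvature appears as
a linking relation in the sense of \cite{as}. What is new is that the geometry
forces these relations, on any base.

In Section~6 we check that the quantum Hermitian symmetric spaces satisfy
all the hypotheses, compare our list with Berger's, and discuss the scope of
the results.

\section{Outer Frame Structures}

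Let $G$ be a compact matrix quantum group \cite{w}, with Hopf *-algebra $\A$,
counit $\e$ and antipode $\k$. Summation is understood in Sweedler's notation,
and a prime on a vector space denotes its linear dual. Each irreducible unitary
representation $x$ of $G$ has an orthonormal basis in which
\begin{equation}\label{k2}
\k^2(x_{ij})=r_ir_j^{-1}x_{ij},\qquad r_i>0.
\end{equation}
We say that $x$ is of {\it Kac type} if all $r_i$ are equal. This property
passes to conjugates and to constituents of tensor products. The group is of
Kac type if $\k^2=\id$.

A {\it frame module} is a non-zero finite-dimensional right $\A$-comodule $\V$,
with a right action $\circ$ of $\A$ and an antilinear involution, such that
\begin{gather}
(\theta\circ a)^{(0)}\otimes(\theta\circ a)^{(1)}=
(\theta^{(0)}\circ a^{(2)})\otimes\k(a^{(1)})\theta^{(1)}a^{(3)},\label{yd}\\
(\theta^*)^{(0)}\otimes(\theta^*)^{(1)}=\theta^{(0)*}\otimes\theta^{(1)*},
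\qquad(\theta\circ a)^*=\theta^*\circ\k(a)^*.\label{star}
\end{gather}
Comodules with an action satisfying \eqref{yd} are called Yetter--Drinfeld
modules. We fix an invariant scalar product and an orthonormal basis
$\theta_1,\dots,\theta_n$, and write
$$\theta_i^{(0)}\otimes\theta_i^{(1)}=\sum_j\theta_j\otimes u_{ji},\qquad
\theta_j\circ a=\sum_i\mu_{ji}(a)\theta_i.$$
Then $u$ is unitary and $\mu$ is a matrix representation of $\A$. The span of
the $u_{ij}$ is stable under $*$ and $\k$. {\it We always assume that $\V$ is
faithful}, meaning that the $u_{ij}$ generate $\A$. We call $\V$ {\it
irreducible} if it has no proper non-zero *-invariant subcomodule. Classically
this is irreducibility over the real numbers.

The braid operator of $\V$ is
$\tau(\eta\otimes\theta)=\theta^{(0)}\otimes(\eta\circ\theta^{(1)})$. Following
\cite{d}, the exterior algebra $\V^\wedge$ is the quotient of the tensor
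algebra by the ideal generated by $\im(I+\tau)$. It inherits the coaction, the
action and the involution.

A quantum principal $G$-bundle $P$ is given by a non-zero unital *-algebra $\B$
and a *-homomorphic coaction $F(b)=b^{(0)}\otimes b^{(1)}$ such that
$(\B\otimes1)F(\B)$ spans $\B\otimes\A$. The fixed-point algebra $\M$
represents the base. Horizontal forms constitute the graded *-algebra
$\hor_P=\B\otimes\V^\wedge$, with the product coaction $F^\wedge$ and the
commutation rule
\begin{equation}\label{comm}
\vartheta\varphi=(-1)^{\partial\vartheta\partial\varphi}
\varphi^{(0)}(\vartheta\circ\varphi^{(1)}),\qquad
\vartheta\in\V^\wedge,\ \varphi\in\hor_P.
\end{equation}
In particular, $\V^\wedge$ commutes with $\M$.

\begin{defn}[\cite{d}]
A {\it frame structure} is a hermitian antiderivation $\D$ of $\hor_P$ of
degree one, intertwining $F^\wedge$, such that
$$\D(\V)=0,\qquad\D^2(\M)=0,\qquad\B\,\D(\M)=\B\otimes\V.$$
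\end{defn}

The last condition is called completeness. In \cite{d} it is stated with
covariant coefficients, which is equivalent because comodules are completely
reducible.

For $\xi\in\V'$ put $\partial_\xi=(\id\otimes\xi)\D\colon\B\to\B$. The
{\it coordinate vector fields} $\partial_i$ are given by
$\D b=\sum_i\partial_i(b)\theta_i$. They restrict to derivations $\M\to\B$,
and the covariance of $\D$ reads
\begin{equation}\label{cov}
F(\partial_ib)=\sum_j\partial_j(b^{(0)})\otimes b^{(1)}\k^{-1}(u_{ij}).
\end{equation}
Let $\Z$ be the commutant of $\M$ in $\B$. It is a *-subalgebra and a
subcomodule. Derivations $\M\to\B$ remain derivations after multiplication by
elements of $\Z$.

\begin{defn}
A frame structure is {\it outer} if an identity
$$\sum_k\partial_k(f)z_k=bf-fb\qquad\text{for all }f\in\M,$$
with $z_k\in\Z$ and $b\in\B$, is possible only when all $z_k$ vanish.
\end{defn}

This is independence modulo inner derivations, a condition familiar from
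Kharchenko's theory \cite{kh}. If $\B$ is commutative, it follows from
completeness.

Since $\A$ is cosemisimple, the map $\B\otimes_\M\B\to\B\otimes\A$ given by
$b'\otimes b\mapsto b'F(b)$ is bijective \cite{sc}. We need two standard
consequences \cite{dt}.

\begin{lem}\label{lem:gal}
\bla{i} A left $\M$-linear map from $\B$ to a left $\B$-module $N$ has the form
$b\mapsto b^{(0)}g(b^{(1)})$, for a unique linear map $g\colon\A\to N$.

\smallskip\bla{ii} There is a unique right action $\bullet$ of $\A$ on $\Z$,
the Miyashita--Ulbrich action, such that $zb=b^{(0)}(z\bullet b^{(1)})$. It
satisfies the analogs of \eqref{yd} and \eqref{star}.\qed
\end{lem}

The compatibility with $*$ is obtained by conjugating the identity
$bz=(z\bullet\k^{-1}(b^{(1)}))b^{(0)}$ and using the uniqueness in \bla{i}.

The derivation $\D^2$ vanishes on $\M$, so it is $\M$-bilinear. Hence
$$\D^2b=-b^{(0)}\varrho(b^{(1)})$$
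for a unique map $\varrho\colon\A\to\hor_P^2$, the {\it curvature}. It satisfies
$F^\wedge\varrho(a)=\varrho(a^{(2)})\otimes\k(a^{(1)})a^{(3)}$, see \cite{d}.
Right $\M$-linearity and uniqueness show that $\varrho(a)$ commutes with $\M$.
Thus
\begin{equation}\label{rhoZ}
\varrho(\A)\subseteq\Z\otimes\V^{\wedge2}.
\end{equation}
We say that the curvature is {\it parallel} if $\D$ annihilates the components
of each $\varrho(a)$ with respect to a basis of $\V^{\wedge2}$. On a classical
frame bundle these are the components of the Riemann tensor, and the condition
characterizes locally symmetric spaces.

\section{Rigidity Of The Curvature}

Throughout this section $\D$ is an outer frame structure. We first show that
the action $\bullet$ is determined by the coaction.

\begin{lem}\label{lem:cent}
For each $z\in\Z$ we have $\partial_i(z)\in\Z$ and
\begin{equation}\label{cent}
z\bullet\k^{-1}(u_{ik})=z^{(0)}\mu_{ki}(z^{(1)}).
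\end{equation}
\end{lem}

\begin{proof}
Let $f\in\M$. Applying $\D$ to $zf=fz$ gives
$z\D(f)-\D(f)z=f\D(z)-\D(z)f$. We move $z$ past $\partial_if$ by
Lemma~\ref{lem:gal} and \eqref{cov}, and past $\theta_k$ by \eqref{comm}. The
coefficient of $\theta_i$ becomes
$$\sum_k\partial_k(f)\Bigl[z\bullet\k^{-1}(u_{ik})-z^{(0)}\mu_{ki}(z^{(1)})\Bigr]
=f\partial_i(z)-\partial_i(z)f.$$
The brackets belong to $\Z$ and do not depend on $f$. Since $\D$ is outer they
vanish, and then so does the right-hand side.
\end{proof}

Equation \eqref{cent} has to hold for $z$ and $z^*$ at the same time. This is
a strong restriction on the representations occurring in $\Z$.

\begin{defn}
An irreducible unitary representation $x$ is {\it neutral} if it is of Kac
type and the matrix $N$ with entries $N_{(k,j),(i,l)}=\mu_{ki}(x_{jl})$ is
unitary.
\end{defn}

\begin{thm}\label{thm:rigid}
Let $\D$ be an outer frame structure on a quantum principal $G$-bundle.

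\smallskip\bla{i} Every irreducible representation occurring in $\Z$ is
neutral.

\smallskip\bla{ii} If no irreducible constituent of $\V$ is of Kac type, then
$\D(\Z)=0$ and the curvature is parallel. This is the case whenever $\V$ is
irreducible and $G$ is not of Kac type.

\smallskip\bla{iii} If only the trivial representation is neutral, then $\Z$
is the center of $\M$, and it is central in $\B$.
\end{thm}

\begin{proof}
Let $X\subseteq\Z$ be an irreducible subcomodule. Choose a basis $z_j$ such
that $F(z_j)=\sum_iz_i\otimes x_{ij}$, with $x$ unitary and satisfying
\eqref{k2}. The elements $\k^{-1}(u_{ik})$ generate $\A$, so $X$ is stable under
$\bullet$ by \eqref{cent}. Write $z_j\bullet a=\sum_l\pi(a)_{jl}z_l$. Then $\pi$
is a representation of $\A$. We claim that it is a *-representation and that
$\pi\k^2=\pi$.

Apply \eqref{cent} to $z_l$ and to $z_j^*$. Using
$(z\bullet a)^*=z^*\bullet\k^{-1}(a^*)$ and $x_{lj}^*=\k(x_{jl})$, we find
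\begin{equation}\label{two}
\pi\bigl(\k^{-1}(u_{ik})\bigr)_{lj}=\mu_{ki}(x_{jl}),\qquad
\overline{\pi(u_{ik}^*)_{jl}}=\mu_{ki}\bigl(\k(x_{jl})\bigr).
\end{equation}
The right-hand sides are the entries of $N$ and $N^{-1}$. On the other hand,
the first equation and the identity
$\sum_i\k^{-1}(u_{mi})\k^{-2}(u_{ik})=\delta_{mk}$ show that $N^{-1}$ has the
entries $\pi(\k^{-2}(u_{ik}))_{lj}$. Therefore
$$\pi(a^*)^*=\pi\bigl(\k^{-2}(a)\bigr)$$
for $a=u_{ik}$, and hence for all $a$, both sides being multiplicative.

Let $\Theta$ be the automorphism of $\A$ which is the square root of $\k^{-2}$
with positive eigenvalues. It satisfies $\Theta(a^*)=\Theta^{-1}(a)^*$, so
$\pi\Theta$ is a *-representation. Every finite-dimensional *-representation of
$\A$ factors through a Hopf quotient of Kac type \cite{so}. Hence $\pi\Theta$
annihilates all eigenvectors of $\k^2$ with eigenvalue different from $1$. It
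follows that $\pi=\pi\Theta$, which proves the claim. Now \eqref{two} gives
$\mu_{ki}(x_{jl})=\overline{\pi(u_{ki})_{jl}}$, so $N$ is unitary.

To see that $x$ is of Kac type, consider the Drinfeld operator and its
companion on $X$,
$$Q(z)=z^{(0)}\bullet\k(z^{(1)}),\qquad
\widetilde Q(z)=z^{(0)}\bullet\k^{-2}(z^{(1)}).$$
From \eqref{yd} we obtain $FQ=(Q\otimes\k^2)F$, and then
$\widetilde QQ(z)=z^{(0)}\bullet\k(z^{(1)})z^{(2)}=z$. By \eqref{k2} and Schur's
lemma, $Q(z_j)=sr_j^{-1}z_j$ for some $s\neq0$. Put
$p_{ij}=\pi(x_{ij})_{ij}$. By the claim, $p_{ij}=0$ unless $r_i=r_j$, and the
diagonal entries of $Q$ and $\widetilde Q$ are
$$sr_j^{-1}=\sum_i\overline{p_{ji}},\qquad s^{-1}r_j=\sum_ip_{ij}.$$
Sum both equations over those $j$ for which $r_j$ has a given value $r$. The
two sums are complex conjugate, so $r=|s|$. Thus all $r_j$ coincide, and
\bla{i} is proved.

By \eqref{cov}, the span of the spaces $\partial_i(X)$ is a quotient of the
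tensor product of $X$ with a dual of $\V$. By Lemma~\ref{lem:cent} it lies in
$\Z$. If it had an irreducible constituent $y$, then $y$ would be of Kac type.
By Frobenius reciprocity $\bar x\otimes y$ would share a constituent with the
dual of $\V$, and this constituent would be of Kac type as well. So under the
hypothesis of \bla{ii} we have $\D(\Z)=0$, and \eqref{rhoZ} shows that the
curvature is parallel. An irreducible $\V$ equals $Y+Y^*$ for any irreducible
subcomodule $Y$. If $Y$ is of Kac type then so is $G$, by faithfulness. This
proves \bla{ii}.

In case \bla{iii} all elements of $\Z$ are invariant, so $\Z$ is the center of
$\M$. Then \eqref{cent} gives $z\bullet a=\e(a)z$, which means that $z$
commutes with $\B$.
\end{proof}

Under the hypothesis of \bla{ii} the differential vanishes on the center of
$\M$. In particular, by completeness, the base cannot be commutative.

\section{The List Of Holonomy Representations}

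Let $L$ be a non-abelian compact connected Lie group, with a maximal torus $T$
and simple roots $\alpha_j$, $j\in J$. Fix $0<q<1$ and a real Weyl-invariant
symmetric form on the space of weights, which is non-degenerate on the span of
the roots and has the weights annihilating all coroots as its kernel. Its
normalization on each simple ideal is arbitrary, including the sign. Thus every
simple factor has its own deformation parameter.

For a complex weight $\beta$, define $K_\beta\in T_\C$ by
$\gamma(K_\beta)=q^{(\beta,\gamma)}$. Put $K_j=K_{\alpha_j}$ and
$q_j=q^{(\alpha_j,\alpha_j)/2}$. The quantized enveloping algebra $\U$ is
generated by $T_\C$ and the usual elements $E_j,F_j$. We use the conventions of
\cite{vy}:
$$\Delta E_j=E_j\otimes K_j+1\otimes E_j,\qquad
\Delta F_j=F_j\otimes1+K_j^{-1}\otimes F_j,\qquad E_j^*=K_jF_j.$$
Its antipode is denoted by $S$. From now on $G=L_q$. We regard elements of $\A$
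as functions on $\U$, and comodules as left $\U$-modules. Replacing both the
positive roots and the form by their negatives on one simple ideal does not
change $G$: the new generators are multiples of $K_jF_j$ and $K_j^{-1}E_j$.

We shall use the following known facts.

\smallskip
(A) Each finite-dimensional simple $\A$-module is a character belonging to
$T_\C$. For simply connected simple groups see \cite{j,hlt}. The statement passes
to products with tori. It then passes to $L$, because a finite-dimensional
$\A$-module embeds into the module induced to a finite covering group.

(B) The $R$-matrix and its flipped inverse define two actions of $\A$ on any
weight module $Y$, denoted $Y^+$ and $Y^-$. A vector of weight $\nu$ transforms
in $Y^+$ by the character $K_\nu$ modulo higher weights, and in $Y^-$ by
$K_{-\nu}$ modulo lower weights. On comodules both actions satisfy \eqref{yd}.

(C) Let $Y$ be irreducible and finite-dimensional. The braid operator of $Y^+$
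has the same eigenvalues, on constituents of the same types, as the classical
operator $\mathrm{flip}\cdot q^{\Omega}$. Here $\Omega=\sum x_a\otimes x^a$, for
bases of the semisimple part of the Lie algebra which are dual with respect to
the chosen form. This follows from the Drinfeld--Kazhdan--Lusztig equivalence
\cite{nt}.

\smallskip
Let $Y_\lambda$ be the simple module of highest weight $\lambda$, and
$Y^{\mu}$ the simple module of lowest weight $-\mu$. The tensor product
$Y_\lambda\otimes Y^{\mu}$ is generated by the product of these two extreme
vectors. For $z$ in the center of $L_\C$, let $\C_z$ be the trivial comodule on
which $\A$ acts by $z$. The next statement is known for simply connected
semisimple groups \cite{jl,vy}. We include a proof because we need it for all
$L$.

\begin{pro}\label{pro:yd}
Every simple finite-dimensional Yetter--Drinfeld module is isomorphic to
$(Y_\lambda)^+\otimes(Y^\mu)^-\otimes\C_z$, with $\lambda,\mu$ dominant and
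integral on the coroots. Its only eigenline for $\A$ is spanned by the product
of the two extreme vectors.
\end{pro}

\begin{proof}
In terms of $\U$, condition \eqref{yd} says that
$(h^{(1)}\theta)\circ a(\,\cdot\,h^{(2)})=
h^{(2)}\bigl(\theta\circ a(h^{(1)}\,\cdot\,)\bigr)$. In this form it holds for
all modules in (B) and their tensor products. For the generators it gives
\begin{equation}\label{EF}
\begin{aligned}
(E_j\theta)\circ a(\,\cdot\,K_j)&=E_j(\theta\circ a)
+K_j\bigl(\theta\circ a(E_j\,\cdot\,)\bigr)-\theta\circ a(\,\cdot\,E_j),\\
(F_j\theta)\circ a&=F_j\bigl(\theta\circ a(K_j^{-1}\,\cdot\,)\bigr)
+\theta\circ a(F_j\,\cdot\,)-(K_j^{-1}\theta)\circ a(\,\cdot\,F_j).
\end{aligned}
\end{equation}

Let $W$ be the given module. By (A) it contains an eigenvector $w$ of $\A$, with
a character $\chi\in T_\C$. The space of such eigenvectors is $T$-stable, so we
may assume that $w$ has a weight $\nu$. Choose complex weights $\lambda,\mu$ and
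a central $z$ with $\lambda-\mu=\nu$ and $K_{\lambda+\mu}z=\chi$. Let
$\widetilde W$ be the corresponding tensor product, possibly of infinite
dimension. The product $\widetilde w$ of its extreme vectors has weight $\nu$
and character $\chi$.

The module $\widetilde W$ is simple. Indeed, by (B) the action of $\A$ on it is
locally finite and triangular, so each non-zero submodule contains an
eigenvector $y$. Expand the two $R$-matrices in $y\circ a$, and compare
coefficients using the triangular decomposition of $\U$. The terms containing
one $F_j$ and no $E$'s give $(E_j\otimes1)y=0$. Those containing one $E_j$ and
no $F$'s give $(1\otimes F_j)y=0$. Hence $y\in\C\widetilde w$, and this vector
generates $\widetilde W$.

Filter $\U(w,\widetilde w)\subseteq W\oplus\widetilde W$ by the length of words
in the $E_j,F_j$. By \eqref{EF} the filtration is $\A$-stable. Modulo shorter
words, a word with indices $j_1,\dots,j_k$ transforms by
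$\chi K_{j_1}^{-1}\cdots K_{j_k}^{-1}$. So $\chi$ occurs only once as a
composition factor, and $\U(w,\widetilde w)\neq W\oplus\widetilde W$. As both
summands are simple, this submodule is the graph of an isomorphism.

In particular $Y_\lambda$ and $Y^\mu$ are finite-dimensional. The real parts of
$\lambda,\mu$ are therefore dominant and integral, and their common imaginary
part $\sigma$ satisfies $\alpha_j(K_{2i\sigma})=1$ for all $j$. We may replace
$\lambda,\mu$ by their real parts and $z$ by $zK_{2i\sigma}$, without changing
$\nu$ and $\chi$.
\end{proof}

\begin{lem}\label{lem:cx}
Every irreducible frame module over $L_q$ has the form $\V=W\oplus W^*$, where
$W$ is a Yetter--Drinfeld submodule which is irreducible as a comodule. For a
suitable choice of signs on the simple ideals, $W=(Y_\lambda)^+\otimes\C_z$.
\end{lem}

\begin{proof}
Let $W$ be a simple Yetter--Drinfeld submodule, written as in
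Proposition~\ref{pro:yd}. Then $W+W^*=\V$. Since $\V=Y+Y^*$ for an irreducible
subcomodule $Y$, all highest weights of $\V$ have the same length in a
Weyl-invariant Euclidean norm. In $Y_\lambda\otimes Y^\mu$ the Cartan component
occurs once, and all other highest weights are shorter. So $W$ is an irreducible
comodule, and on each simple ideal one of $\lambda,\mu$ vanishes.

If $W=W^*$, the unique eigenline is *-invariant, so its weight $\lambda-\mu$ is
zero. Then both weights vanish on all simple ideals, contrary to faithfulness.
Hence the sum is direct. Finally, we change signs so that the eigenline consists
of highest weight vectors. Applying the proposition again, we may take $\mu=0$.
\end{proof}

We keep this choice of signs. Put $m=\dim W\geq2$, so that $n=2m$, and let
$\zeta$ be the scalar by which $z$ acts on the comodule $W$.

\begin{defn}
A frame module has {\it classical size} if $\V^\wedge$ is finite-dimensional
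and $\dim\V^{\wedge2}=\binom n2$.
\end{defn}

Irreducible compact Hermitian symmetric spaces $H/L$, with $H$ of adjoint type,
correspond to graded simple complex Lie algebras
$\h=\h_{-1}\oplus\h_0\oplus\h_1$. The simple roots of $\h$ are the $\alpha_j$
together with the lowest weight $\alpha_0$ of $\h_1$. Suppose that the form
defining $L_q$ agrees on the roots of $L$ with an invariant form $(\,,)_\h$ of
$\h$. We define the {\it isotropy module} of $H/L$ to be $W\oplus W^*$, where
$W=(Y_\lambda)^+\otimes\C_z$, the weight $\lambda$ is the highest weight of
$\h_1$, and
\begin{equation}\label{z}
\gamma(z)=q^{(\alpha_0,\gamma)_\h-(\alpha_0,\gamma)}.
\end{equation}

\begin{thm}\label{thm:list}
An irreducible frame module over $L_q$ has classical size if and only if it is
the isotropy module of an irreducible Hermitian symmetric space $H/L$. In that
case $\V^{\wedge2}$ has the character of
$\Lambda^2(\h_1\oplus\h_{-1})$.
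\end{thm}

\begin{proof}
We have $\dim\V^{\wedge2}=\dim\ker(I+\tau)$. The operator $\tau$ interchanges
$W\otimes W^*$ and $W^*\otimes W$. So this mixed part contributes at most $m^2$,
with equality exactly when $\tau^2=I$ there. The parts $W\otimes W$ and
$W^*\otimes W^*$ contribute equally, because of the involution. By (C), the
eigenvalues on $W\otimes W$ are those of $\zeta q^\Omega$ on the symmetric square
and of $-\zeta q^\Omega$ on the exterior square.

Assume that $\V$ has classical size. Let $w\in W$ be a highest weight vector.
If $\tau(w\otimes w)=-w\otimes w$, the coordinate of $w$ extends to a
surjective homomorphism from $\V^\wedge$ to a polynomial ring, which is
impossible. If $\zeta<0$, the contribution of $W\otimes W$ is therefore at most
$\binom{m+1}2-\dim Y_{2\lambda}<\binom m2$. If $\zeta$ is not real it is zero,
and if $\zeta>0$ it is at most $\binom m2$. Since
$\binom n2=m^2+2\binom m2$, we conclude that $\zeta=q^{-s}$ for a real $s$, and
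that
\begin{equation}\label{cas}
\Omega=s\quad\text{on }\Lambda^2\h_1.
\end{equation}
Here $\h_1$ denotes the classical module with highest weight $\lambda$.

Let $\mathfrak s\subseteq\mathfrak{gl}(\h_1)$ be the complexified semisimple
part of the Lie algebra of $L$. Put $\h_0=\mathfrak s\oplus\C1$ and
$\h_{-1}=\h_1'$. For $v\in\h_1$ and $\xi\in\h_{-1}$ define
$$[v,\xi]=\sum_a\xi(x_av)x^a-s\,\xi(v)1,$$
and let $\h_{\pm1}$ be abelian. Then
$\xi_2([v_1,\xi_1]v_2)=(\xi_1\otimes\xi_2)(\Omega-s)(v_1\otimes v_2)$. The only
Jacobi identities not implied by $\h_0$-equivariance say that this expression is
symmetric in $v_1,v_2$ and in $\xi_1,\xi_2$. Both are equivalent to \eqref{cas}.
So we obtain a graded Lie algebra $\h$.

The ideal $[\h_1,\h_{-1}]$ of $\h_0$ contains $\mathfrak s$, since $\mathfrak s$
acts faithfully. By irreducibility of $\h_{\pm1}$, the Lie algebra
$\h_{-1}\oplus[\h_1,\h_{-1}]\oplus\h_1$ has no proper non-zero graded ideal. It
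is not solvable and its radical is graded, so it is semisimple. Its grading
derivation is then inner, that is, $1\in[\h_1,\h_{-1}]$. Hence $s\neq0$, this
algebra is all of $\h$, and $\h$ is simple.

Since $\zeta$ is positive and different from $1$, the center of $L$ is infinite.
By faithfulness, $L$ is the isotropy group of the corresponding space $H/L$. The
form on $\mathfrak s$ extends to an invariant form on $\h$, by $(1,1)=-1/s$ and
$(v,\xi)=\xi(v)$. On weights it gives
$(\beta,\gamma)_\h=(\beta,\gamma)-s\beta(1)\gamma(1)$. So $\zeta=q^{-s}$ is
equivalent to \eqref{z}.

Conversely, consider an isotropy module. The Jacobi identity of $\h$ gives
\eqref{cas} with $\zeta=q^{-s}$. So the $(-1)$-eigenspace of $\tau$ in
$W\otimes W$ is the exterior square. Next, $w$ and $w^*$ are eigenvectors of
$\A$ with the same real character, and they have opposite weights. Hence
$\tau^2$ fixes $w\otimes w^*$, which generates $W\otimes W^*$. This gives the
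stated character of $\V^{\wedge2}$.

Finally, order a weight basis $w_i$ of $W$ by increasing height. By the
triangular form of the $R$-matrix, the relations read
$$w_iw_j+p\,w_jw_i\in\sum_{k<j}w_kW,\qquad p>0.$$
Use them for $i\geq j$. Lexicographic induction shows that the strictly
increasing monomials span the algebra generated by $W$. The mixed relations move
$W^*$ to the right of $W$. Thus $\V^\wedge$ is finite-dimensional.
\end{proof}

\section{The Algebra Of Coordinate Vector Fields}

Let $\V$ be the isotropy module of $H/L$. From now on $(\,,)$ denotes the form
of $\h$. We define $K_0\in T_\C$ by $\gamma(K_0)=q^{(\alpha_0,\gamma)}$, and put
$q_0=q^{(\alpha_0,\alpha_0)/2}$. Since $2\alpha_0+\alpha_j$ is never a root, the
Cartan integers $a_{0j}$ are $0$ or $-1$. In the second case we call $j$
{\it adjacent}.

Let $\xi_0\in\V'$ be a coordinate along the highest weight line of $W^*$, which
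has weight $-\alpha_0$. Then $\bar\xi_0(\theta)=\overline{\xi_0(\theta^*)}$ is
a coordinate along the lowest weight line of $W$. By (B), \eqref{z} and
\eqref{star},
\begin{equation}\label{quot}
\xi(\theta\circ a)=a(K_0)\,\xi(\theta)\qquad\text{for }\xi=\xi_0,\bar\xi_0.
\end{equation}

Duals of comodules are right $\U$-modules. Let $D$ be a covariant map from a
comodule to $\B\otimes Y$. Its components $D_\xi=(\id\otimes\xi)D$ satisfy
\begin{equation}\label{ad}
D_{\xi h}=S(h^{(1)})D_\xi h^{(2)},\qquad\xi\in Y',\ h\in\U.
\end{equation}
So $D$ vanishes as soon as its components along a generating set of $Y'$ do. We
identify $(\V^{\wedge2})'$ with the space of functionals $r$ on $\V\otimes\V$
such that $r\tau=-r$.

\begin{lem}\label{lem:r}
The functional $r_0=\xi_0\otimes\bar\xi_0-q_0^{-2}\bar\xi_0\otimes\xi_0$
generates the dual of the mixed part of $\V^{\wedge2}$. The functionals
$$r_j=q_0\,\xi_0\otimes\xi_j-\xi_j\otimes\xi_0,\qquad\xi_j=\xi_0E_j,$$
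with $j$ adjacent, generate the dual of the part coming from $W^*\otimes W^*$.
\end{lem}

\begin{proof}
If $\eta\in\V'$ is supported on the weight $\gamma$, then \eqref{quot} gives
$(\eta\otimes\xi)\tau=\gamma(K_0)\,\xi\otimes\eta$ for $\xi=\xi_0,\bar\xi_0$.
Hence $r_0\tau=-r_0$. The mixed part is isomorphic to $W^*\otimes W$, and the
restriction of $r_0$ is a product of two opposite extreme vectors. So it is a
generator.

The functionals on $W^*\otimes W^*$ supported on the weight
$-2\alpha_0-\alpha_j$ form a plane. On it $\tau$ has the eigenvalue $q_0^{-2}$,
coming from the component generated by $\xi_0\otimes\xi_0$, and the eigenvalue
$-1$. Since $(\xi_j\otimes\xi_0)\tau=q_0^{-1}\xi_0\otimes\xi_j$, the second
eigenline is spanned by $r_j=q_0^2(\xi_j\otimes\xi_0)(\tau-q_0^{-2})$. By
Kostant's theorem \cite{ko}, the constituents of $\Lambda^2\h_{-1}$ have the
highest weights $-2\alpha_0-\alpha_j$, one for each adjacent $j$. So the $r_j$
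generate.
\end{proof}

The center of $L$ acts non-trivially on $W\otimes W$ and $W^*\otimes W^*$.
Hence the invariants of $\V^{\wedge2}$ form a line in the mixed part. By
Lemma~\ref{lem:r}, $r_0$ does not vanish on this line. We define the {\it
K\"ahler form} $\omega$ to be the invariant with
$r_0(\omega)=(q_0-q_0^3)^{-1}$.

\begin{defn}
Let $c=c^*\in\M$ be central in $\B$. A {\it symmetric structure of curvature
$c$} on $P$ is a pair of operators $E_0,F_0$ on $\B$, of weights $\alpha_0$ and
$-\alpha_0$, such that
\begin{gather}
E_0(bb')=bE_0(b')+E_0(b)K_0(b'),\qquad E_0(b^*)=-F_0(b)^*,\label{s1}\\
[E_0,F_j]=[E_j,F_0]=0\quad(j\in J),\qquad
[E_0,F_0]=c\,\frac{K_0-K_0^{-1}}{q_0-q_0^{-1}},\label{s2}
\end{gather}
and such that the quantum Serre relations of $\h$ hold.
\end{defn}

If $c$ is a scalar, a real rescaling makes it $1$, $-1$ or $0$. Then $\B$ is a
module *-algebra over, respectively, the compact real form of $U_q(\h)$, the
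dual non-compact Hermitian real form, or their common contraction. We can now
state the classification theorem.

\begin{thm}\label{thm:sym}
Let $P$ be a quantum principal $L_q$-bundle, and let $\V$ be an irreducible
frame module of classical size.

\smallskip\bla{i} For every outer frame structure $\D$ there is an element
$c=c^*\in\M$, central in $\B$ and annihilated by $\D$, such that
\begin{equation}\label{curv}
\D^2\varphi=c\,(\omega\varphi-\varphi\omega),\qquad\varphi\in\hor_P.
\end{equation}
The operators
\begin{equation}\label{E0}
E_0=\partial_{\xi_0},\qquad F_0=-K_0^{-1}\partial_{\bar\xi_0}
\end{equation}
form a symmetric structure of curvature $c$, and they determine $\D$.

\smallskip\bla{ii} Conversely, every symmetric structure arises by \eqref{E0}
from a unique covariant hermitian antiderivation $\D$ of degree one with
$\D(\V)=0$. It satisfies \eqref{curv}, and it is a frame structure whenever it
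is complete.
\end{thm}

\begin{proof}
We begin with identities valid for any covariant hermitian antiderivation of
degree one which vanishes on $\V$. Define $E_0,F_0$ by \eqref{E0}. They have
the required weights. By \eqref{comm} and \eqref{quot}, the $\xi_0$-components
of the Leibniz rule and of $\D(b^*)=\D(b)^*$ are the two equations \eqref{s1}.

Formula \eqref{ad} turns $\xi_0F_j=0$ into $[E_0,F_j]=0$. It turns
$\xi_0E_j^{1-a_{j0}}=0$ into the Serre relation which is linear in $E_0$. For
adjacent $j$ it gives $\partial_{\xi_j}=E_0E_j-q_0E_jE_0$. Since
$\D^2b=\sum_{ik}\partial_i\partial_k(b)\theta_i\theta_k$, we obtain
\begin{equation}\label{comp}
\begin{aligned}
(\D^2)_{r_j}&=q_0\bigl(E_0^2E_j-(q_0+q_0^{-1})E_0E_jE_0+E_jE_0^2\bigr),\\
(\D^2)_{r_0}&=-q_0^{-2}K_0[E_0,F_0].
\end{aligned}
\end{equation}
On the other hand, the covariant map $b\mapsto\omega b-b\omega$ takes values in
the mixed part. By \eqref{quot}, its $r_0$-component is $r_0(\omega)(K_0^2-1)$.

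Conjugating an operator by $*$ replaces $E_i$ by $-F_i$ for every $i$, including
$i=0$. So each relation implies its counterpart with $E$ and $F$ interchanged.
Also, by hermiticity, the $W\otimes W$-part of $\D^2$ vanishes if the
$W^*\otimes W^*$-part does. Together with Lemma~\ref{lem:r} and \eqref{comp},
this proves the following statement, for any $c\in\M$ central in $\B$:
\begin{itemize}
\item[$(*)$] Equation \eqref{curv} holds on $\B$ if and only if the remaining
Serre relations and the last relation in \eqref{s2} hold.
\end{itemize}
Both sides of \eqref{curv} are derivations vanishing on $\V$, so it then holds
on $\hor_P$.

Now let $\D$ be an outer frame structure. As $S^2$ rescales each $E_j$
non-trivially, an irreducible representation of Kac type is a character of $L$.
A non-trivial character acts on $\V$, via $\circ$, by a non-zero power of
$\zeta$. Since $\zeta>0$ and $\zeta\neq1$, it is not neutral. By
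Theorem~\ref{thm:rigid}, the algebra $\Z$ lies in $\M$, is central in $\B$, and
is annihilated by $\D$.

Using this, the Leibniz rule for $\D^2$ and the uniqueness in
Lemma~\ref{lem:gal} give
$$\varrho(aa')=\varrho(a)\circ a'+\e(a)\varrho(a'),$$
where $\circ$ acts on the second factor of $\Z\otimes\V^{\wedge2}$. Let $t\in\A$
be the character of $L$ given by the determinant on $\h_1$. It is central and
group-like, and it acts on $\V^{\wedge2}$ by $\zeta^{2m}\neq1$. From
$\varrho(at)=\varrho(ta)$ we get
$$(\zeta^{2m}-1)\varrho(a)=\varrho(t)\circ a-\e(a)\varrho(t).$$
The element $\varrho(t)$ is invariant, so it equals $(1-\zeta^{2m})c\,\omega$
for some $c\in\Z$. Hence
$\D^2b=c\bigl(b^{(0)}(\omega\circ b^{(1)})-b\omega\bigr)$, which is
\eqref{curv}. By $(*)$ all the relations hold.

Conjugating the last relation in \eqref{s2} gives
$(c-c^*)(K_0-K_0^{-1})=0$. On elements $b$ with $F(b)=b\otimes t$, the operator
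$K_0$ is the scalar $\zeta^m$. These elements generate the unit ideal, because
$P$ is principal. So $c=c^*$. Finally, $\xi_0$ and $\bar\xi_0$ generate $\V'$, so
$E_0$ and $F_0$ determine $\D$. This proves \bla{i} and the uniqueness in
\bla{ii}.

Suppose that a symmetric structure is given. Let $\U$ act on operators by the
right-hand side of \eqref{ad}. Then $E_0$ is a weight vector annihilated by all
$F_j$ and $E_j^{1-a_{j0}}$. These are defining relations for the simple module
$(W^*)'$ with its generator $\xi_0$. Hence there is a covariant map
$D\colon\B\to\B\otimes W^*$ with $D_{\xi_0}=E_0$. The covariant map
$$b\otimes b'\mapsto D(bb')-D(b)b'-bD(b')$$
has zero $\xi_0$-component by \eqref{s1}, so $D$ is a derivation. Put
$\D b=D(b)+D(b^*)^*$, and $\D(b\vartheta)=\D(b)\vartheta$ for
$\vartheta\in\V^\wedge$. By covariance and \eqref{comm},
$$\D(\vartheta b)=\D(b^{(0)})(\vartheta\circ b^{(1)})
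=(-1)^{\partial\vartheta}\vartheta\,\D(b).$$
So $\D$ is a covariant hermitian antiderivation. It satisfies \eqref{E0}, by the
second equation in \eqref{s1}. By $(*)$ it satisfies \eqref{curv}, and in
particular $\D^2(\M)=0$.
\end{proof}

\section{Concluding Examples $\&$ Remarks}

\subsection{Quantum Hermitian Symmetric Spaces}

We show that every entry of the list carries an outer frame structure. Let $\B$
be the Hopf *-algebra of $H_q$, with the coaction of the subgroup $L_q$. Then
$\M$ represents the irreducible quantum flag manifold $H_q/L_q$. We write
$C(\varphi,v)$ for the matrix coefficient $h\mapsto\varphi(hv)$. The generators
$E_0,F_0$ of $U_q(\h)$ act on $v$, and form a symmetric structure of curvature
$1$.

\begin{pro}
The corresponding map $\D$ is an outer frame structure.
\end{pro}

\begin{proof}
Let $\gamma$ be the highest root. The $U_q(\h)$-module $Y_\gamma$ contains an
$L_q$-fixed vector $v\neq0$, since the branching rules are the classical ones.
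All $C(\psi,v)$ belong to $\M$. We have $E_0v\neq0\neq F_0v$, for otherwise $v$
would be an extreme vector of weight zero.

The algebra $\M$ is stable under $f\mapsto f(h\,\cdot\,)$. So by \eqref{ad} the
functionals $\xi$ with $\e\partial_\xi(\M)=0$ form a submodule of $\V'$. It
contains neither $\xi_0$ nor $\bar\xi_0$, and $W\not\cong W^*$, so it is zero.
Thus $(\e\otimes\id)\D(\M)=\V$. Completeness follows from
$\k(f^{(1)})\D(f^{(2)})=1\otimes(\e\otimes\id)\D f$. Moreover, $\e$ annihilates
commutators, so no non-zero complex combination of the $\partial_i$ is inner. It
remains to prove that $\Z=\C$.

Suppose that $z\in\Z$ is not a scalar. Let $\lambda\neq0$ be maximal among the
highest weights in its Peter--Weyl expansion. Write the corresponding component
as $\sum_kC(\varphi_k,v_k)$, where the $\varphi_k$ are linearly independent and
supported on weights $\beta_k$. Let $i_1,i_2$ be the embeddings of
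$Y_{\lambda+\gamma}$ into $Y_\lambda\otimes Y_\gamma$ and
$Y_\gamma\otimes Y_\lambda$ which match the highest vectors. Let $p_1,p_2$ be the
associated projections. The $(\lambda+\gamma)$-component of $[z,C(\psi,v)]=0$ is
$$\sum_kC\bigl((\varphi_k\otimes\psi)i_1,\,p_1(v_k\otimes v)\bigr)
=\sum_kC\bigl((\psi\otimes\varphi_k)i_2,\,p_2(v\otimes v_k)\bigr).$$

The braidings of $(Y_\gamma)^\pm$ with $Y_\lambda$ send $i_2$ to
$q^{\pm(\lambda,\gamma)}i_1$. Let $\psi_+$ and $\psi_-$ be the lowest and the
highest weight coordinates of $Y_\gamma$. Then (B) gives
$$(\psi_\pm\otimes\varphi_k)i_2
=q^{(\gamma,\beta_k\pm\lambda)}(\varphi_k\otimes\psi_\pm)i_1.$$
The algebra $\B$ has no zero divisors \cite{bg}. Multiplying matrix coefficients
with one highest weight entry, we see that
$\varphi\mapsto(\varphi\otimes\psi_\pm)i_1$ and $y\mapsto p_1(y\otimes v)$ are
injective. Therefore
$$p_1(v_k\otimes v)=q^{(\gamma,\beta_k\pm\lambda)}p_2(v\otimes v_k)$$
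for both signs. Since $(\gamma,\lambda)\neq0$, all $v_k$ vanish, a
contradiction.
\end{proof}

By the classification in \cite{hk1}, the first-order calculus obtained on the
base is that of Heckenberger and Kolb. Negative curvature occurs as well.
Compose the involution of $\B$ with conjugation by the element of $L$ which acts
as $-1$ on $\h_{\pm1}$. For this non-compact real form, $E_0$ and $-F_0$ form a
symmetric structure of curvature $-1$, and the same proof applies.

\subsection{Comparison With Berger's List}

Up to finite coverings and duality, the pairs $(L,W)$ of Theorem~\ref{thm:list}
are
\begin{gather*}
\bigl(\mathrm{S}(\mathrm{U}(r)\times\mathrm{U}(s)),\,\C^r\otimes(\C^s)'\bigr),\qquad
\bigl(\mathrm{U}(r),\,\Lambda^2\C^r\bigr),\qquad
\bigl(\mathrm{U}(r),\,S^2\C^r\bigr),\\
\bigl(\mathrm{SO}(r)\mathrm{U}(1),\,\C^r\bigr),\qquad
\bigl(\mathrm{Spin}(10)\mathrm{U}(1),\,\C^{16}\bigr),\qquad
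\bigl(\mathrm{E}_6\mathrm{U}(1),\,\C^{27}\bigr).
\end{gather*}
By Lemma~\ref{lem:cx}, the holonomy representations of $\mathrm{SO}(n)$ with
$n\geq3$, of $\mathrm{Sp}(n)\mathrm{Sp}(1)$, of $\mathrm{G}_2$ and of
$\mathrm{Spin}(7)$ do not deform to frame modules at all. Those of
$\mathrm{SU}(n)$ and $\mathrm{Sp}(n)$ never have classical size. The group
$\mathrm{U}(n)$ survives, but only with the curvature \eqref{curv}, which
corresponds to constant holomorphic sectional curvature. In the proof of
Theorem~\ref{thm:sym}, the form $\varrho(t)$ plays the role of the Ricci form.
So every geometry in that theorem is K\"ahler--Einstein in this sense, and it is
flat if it is Ricci-flat.

\subsection{The Hypotheses}

The relations of $\V^\wedge$ cannot be weakened. Indeed, applying an
antiderivation with $\D(\V)=0$ to $\theta f=f\theta$ gives
$\theta\D(f)+\D(f)\theta=0$. In $\B\otimes\V\otimes\V$ the left-hand side is the
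image of $\theta\D(f)$ under $\id\otimes(I+\tau)$. By completeness, the elements
$b\theta\D(f)$ span this space.

Outerness cannot be omitted from Theorem~\ref{thm:rigid}. Consider the framed
line bundles over classical manifolds in \cite[\S6.2]{d}, with a twisting
parameter of modulus different from $1$. Only the trivial representation is
neutral, and yet the base algebra is not central in $\B$. These are
finite-difference geometries, and we do not classify them.

Finally, Theorem~\ref{thm:sym} is infinitesimal, like the classical description
of locally symmetric spaces. It does not assert that the action of $U_q(\h)$
integrates. Our proofs also rely on the graded Leibniz rule for $\D$, which is
part of the definition in \cite{d} but is not required of general frame
resolutions \cite{m2}. A geometry with an irreducible non-Kac structure group
and with non-parallel curvature must therefore either contain inner directions,
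or lie outside the class of frame structures considered here.

\end{document}
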